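\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\depth}{depth}

\begin{document}

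\title{On the top local cohomology module of a secant variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B15, 14J17, 14N07}
\keywords{Secant varieties, local cohomological dimension, generation level, Du Bois complex}

\begin{abstract}
Let $\Sigma\subsetneq\PP^N$ be the secant variety of a smooth projective variety. For sufficiently positive embeddings, Olano and Raychaudhury found the largest $\ell$ with $\cH^\ell_\Sigma(\cO_{\PP^N})\neq 0$, and the level at which the Hodge filtration on this module is generated. We give a short proof of their theorem that needs only $3$-very ampleness. Since a top higher direct image commutes with base change, the problem reduces to an elementary computation with one vector bundle on a fiber of the standard resolution of $\Sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n\geq 1$, and regard $X$ as a subvariety of $\PP^N=\PP(H^0(L))$. The lines spanned by the length two subschemes of $X$ sweep out the {\it secant variety} $\Sigma\subseteq\PP^N$. Suppose that $L$ is {\it $3$-very ample}, meaning that $H^0(L)$ surjects onto $H^0(L|_\xi)$ for each subscheme $\xi\subset X$ of length four. Then $\dim\Sigma=2n+1$, and $\Sigma$ has an explicit resolution due to Bertram and Vermeire (\cite{Ber,Ver}). For more positive $L$, this resolution was used by Ullery to prove that $\Sigma$ is normal (\cite{Ull}), by Chou--Song to prove that it is Du Bois (\cite{CS}), and by Olano--Raychaudhury--Song to study the higher Du Bois conditions (\cite{ORS}).

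\smallskip

We are concerned with two invariants of the embedding $\Sigma\subset\PP^N$. The first is the {\it local cohomological dimension}
$$\lcd(\PP^N,\Sigma):=\max\{\ell\mid \cH^\ell_\Sigma(\cO_{\PP^N})\neq 0\}.$$
The second comes from the Hodge filtration $F_\bullet$ on the left $\mathcal{D}_{\PP^N}$-module $\mathcal{M}=\cH^\ell_\Sigma(\cO_{\PP^N})$, which we index as in \cite{MP}. This filtration is {\it generated at level $k$} if $F_{k+r}\mathcal{M}=F_r\mathcal{D}_{\PP^N}\cdot F_k\mathcal{M}$ for all $r\geq 0$, and the least such $k$ is the {\it generation level} $\gl(F_\bullet\mathcal{M})$. Writing $q_X=N-n$, we prove the following

\begin{introtheorem}\label{main}
Let $L$ be $3$-very ample, with $\Sigma\neq\PP^N$, and put $\ell=\lcd(\PP^N,\Sigma)$.
\begin{enumerate}
\item If $n=1$ or $H^1(\cO_X)\neq 0$, then $\ell=q_X-2$ and
$$\gl(F_\bullet\cH^{\ell}_\Sigma(\cO_{\PP^N}))=\begin{cases}0&\text{if }(X,L)\cong(\PP^1,\cO_{\PP^1}(d)),\ d\geq 4;\\ 1&\text{otherwise.}\end{cases}$$
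\item If $n\geq 2$ and $H^1(\cO_X)=0$, then $\ell=q_X-3$ and
$$\gl(F_\bullet\cH^{\ell}_\Sigma(\cO_{\PP^N}))=\begin{cases}1&\text{if }H^2(\cO_X)=0;\\ 2&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{introtheorem}

These formulas are the main theorem of Olano--Raychaudhury \cite{OR}, where the two cases are written $\nu(X)=0$ and $\nu(X)\geq 1$. Their hypothesis is the $(Q_n)$-property, which by definition consists of $3$-very ampleness together with normal generation, ampleness and Bott-type vanishing conditions on the one-point blow-ups of $X$. Thus Theorem~\ref{main} contains their result.

\smallskip

Let us recall the existing proofs. Denote the resolution by $t:P\to\Sigma$, and its restriction over $X$ by $q:\Phi\to X$. The argument of \cite{OR} shows that all the sheaves $R^iq_*\Omega^j_\Phi$ are locally free and finds their ranks by comparing three filtrations. It then analyzes a connecting homomorphism through several factorizations. It also relies on the Du Bois property and the depth formula of \cite{CS}, on the Kov\'acs--Schwede injectivity theorem, and on a local vanishing theorem from \cite{ORS}.

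A second approach is due to Chen--Dirks--Olano--Raychaudhury \cite{CDOR}. Using the structure theorem of \cite{CDO}, they describe the mixed Hodge modules $\cH^i_\Sigma(\cO_{\PP^N})$ through the primitive cohomology of the fibers of $q$, and obtain much information that we do not pursue. For $3$-very ample $L$, this gives $\ell$, as well as the generation level when $\ell>\operatorname{codim}\Sigma$. When $\ell=\operatorname{codim}\Sigma$, the top module contains the intersection complex, whose generation level needs a separate analysis. For surfaces with $H^1(\cO_X)=H^2(\cO_X)=0$, the value $1$ is stated there under an additional positivity condition, called $(Q_1')$.

\smallskip

Our starting point is taken from \cite{OR}: we use the criteria of Musta\c{t}\u{a}--Popa \cite{MP}, and the exact sequence \eqref{four} that comes from dualizing Steenbrink's triangle for $t$. The difficulty lies in the connecting map
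$$R^nt_*\Omega_P^{2n+1-j}(\log\Phi)\longrightarrow\Omega_X^{n-j}$$
of that sequence, and two observations allow us to avoid computing it. First, $q$ has local sections $x\mapsto(x,y)$, and this forces the map to be surjective. Second, $R^nt_*$ commutes with passage to a fiber, although $t$ is not flat. So injectivity can be decided by Nakayama's lemma and a count of global sections on the fiber. None of the intermediate results listed above is needed, and the only vanishing theorem we invoke, apart from vanishing above the fiber dimension, is that of Grauert--Riemenschneider. Hodge modules enter only through the general criteria of \cite{MP}.

\smallskip

Sect.~\ref{secprelim} and Sect.~\ref{secgeom} set up these criteria and the resolution. The computation on the fiber is made in Sect.~\ref{secfiber}, and Theorem~\ref{main} is deduced in Sect.~\ref{secfinal}.

\smallskip

All varieties are irreducible, reduced and defined over $\CC$. Sheaves on a closed subvariety of $\PP^N$ are identified with their direct images on $\PP^N$. We set $\Omega^k=0$ for $k<0$, and $\binom nj=0$ for $j>n$.

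\section{Preliminaries on Du Bois complexes and local cohomology}\label{secprelim}

\subsection{Depth of Du Bois complexes}
We write $\DB^j_Z$ for the $j$-th Du Bois complex of a variety $Z$ (\cite{DB}). It is a bounded complex with coherent cohomology that agrees with $\Omega_Z^j$ on the smooth locus. A morphism $f:Z'\to Z$ induces a map $\DB^j_Z\to{\bf R}f_*\DB^j_{Z'}$, compatibly with composition.

For a bounded complex $C$ on $\PP^N$ with coherent cohomology, put
$$\cK^i(C):=\mathcal{E}xt^{N-i}_{\cO_{\PP^N}}(C,\omega_{\PP^N}),\qquad \depth C:=\inf\{i\mid\cK^i(C)\neq0\}.$$
If $Y$ is a smooth projective variety of dimension $d$, $\mu:Y\to\PP^N$ is a morphism and $\mathcal{F}$ is a vector bundle on $Y$, then Grothendieck duality reads
\begin{equation}\label{duality}
\cK^i({\bf R}\mu_*\mathcal{F})\cong R^{d-i}\mu_*(\mathcal{F}^*\otimes\omega_Y).
\end{equation}
For a closed subvariety $Z\subset\PP^N$, the sheaf $\cK^{\dim Z}(\DB^0_Z)$ is the canonical bundle along the smooth locus of $Z$, so
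\begin{equation}\label{trivial}
\depth\DB^0_Z\leq\dim Z.
\end{equation}

Now let $Z\subsetneq W\subseteq\PP^N$ be closed subvarieties. With $Y$ as above, suppose that $\mu:Y\to W$ is an isomorphism over $W\setminus Z$ and that $E=\mu^{-1}(Z)_{\rm red}$ is a simple normal crossing divisor. Steenbrink's triangle (\cite[Proposition 3.3]{Ste}) is
$${\bf R}\mu_*\Omega^j_Y(\log E)(-E)\to\DB^j_W\to\DB^j_Z\xrightarrow{+1},$$
where the second arrow is the restriction map. By \eqref{duality}, it yields the long exact sequence
\begin{equation}\label{les}
\cdots\to\cK^i(\DB^j_Z)\to\cK^i(\DB^j_W)\to R^{d-i}\mu_*\Omega_Y^{d-j}(\log E)\to\cK^{i-1}(\DB^j_Z)\to\cdots.
\end{equation}

\subsection{The criteria of Musta\c{t}\u{a} and Popa}
Let $Z\subsetneq\PP^N$ be a closed subvariety, and set $\ell=\lcd(\PP^N,Z)\geq 1$. Choose $\mu:Y\to W$ and $E$ as above, with $W=\PP^N$.

\begin{theorem}[{\cite[Theorem E, Theorem 10.2, Remark 3.4]{MP}}]\label{mp}
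Let $c\geq1$ and $k\geq 0$.
\begin{enumerate}
\item We have $\ell\leq c$ if and only if $R^{a+j}\mu_*\Omega_Y^{N-j}(\log E)=0$ for all $a\geq c$ and $j\geq0$.
\item $F_\bullet\cH^\ell_Z(\cO_{\PP^N})$ is generated at level $k$ if and only if $R^{\ell-1+j}\mu_*\Omega_Y^{N-j}(\log E)=0$ for all $j>k$.
\item $F_{-1}\cH^\ell_Z(\cO_{\PP^N})=0$. In particular, the generation level is non-negative.
\end{enumerate}
\end{theorem}

We restate this in terms of depth. For $\ell$, this reformulation is well known, see \cite{PS}.

\begin{corollary}\label{criterion}
Let $m=\min_{j\geq0}\,(j+\depth\DB^j_Z)$. Then $\ell=N-m$, and $\gl(F_\bullet\cH^\ell_Z(\cO_{\PP^N}))$ is the largest $j$ at which the minimum is attained.
\end{corollary}

\begin{proof}
Since $\cK^i(\Omega^j_{\PP^N})=0$ for $i\neq N$, the sequence \eqref{les} gives
$$R^b\mu_*\Omega_Y^{N-j}(\log E)\cong\cK^{N-1-b}(\DB^j_Z)\quad\text{for all }b\geq1.$$
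Hence Theorem~\ref{mp}(1) says that, for $c\geq 1$, we have $\ell\leq c$ if and only if $N-m\leq c$. As $N-m\geq1$ by \eqref{trivial}, we get $\ell=N-m$. The condition in Theorem~\ref{mp}(2) now becomes $\cK^{m-j}(\DB^j_Z)=0$ for all $j>k$, that is, $j+\depth\DB^j_Z>m$ for all $j>k$. We conclude by Theorem~\ref{mp}(3).
\end{proof}

\section{Geometry of the secant bundle}\label{secgeom}

For the rest of the article, $L$ is $3$-very ample and $\Sigma\neq\PP^N$.

\subsection{The resolution and its fibers}
Let $P\subset X^{[2]}\times\PP^N$ be the variety of pairs $(\xi,z)$, where $\xi\subset X$ has length two and $z$ lies on the line spanned by $\xi$. It is a $\PP^1$-bundle over the Hilbert scheme $X^{[2]}$, so it is smooth and projective of dimension $2n+1$. Let $t:P\to\Sigma$ be the second projection. The pairs with $z\in\xi$ form a smooth divisor $\Phi\cong{\rm Bl}_\Delta(X\times X)$. We denote its two projections to $X$ by $q=t|_\Phi$ and $p$.

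Being the blow-up of a smooth family along a section, $q$ is smooth. Its fiber $F_x$ over $x\in X$ is the blow-up of $X$ at $x$, with blow-down map $b_x=p|_{F_x}$. The exceptional divisor $E_\Delta\subset\Phi$ restricts to the exceptional divisor $E_x\subset F_x$. (If $n=1$, then $F_x=X$ and $E_x=x$.) We use the following standard description of $t$.

\begin{proposition}[{\cite{Ber}, \cite{Ver}, \cite[Lemmas 1.1, 1.2 and proof of Lemma 2.3]{Ull}}]\label{resolution}
The map $t$ is an isomorphism over $\Sigma\setminus X$, and $t^{-1}(X)=\Phi$ as schemes. In particular, $t^{-1}(x)=F_x$ as schemes for all $x\in X$. Moreover, $\cO_P(-\Phi)|_{F_x}\cong b_x^*L(-2E_x)$.
\end{proposition}

Vanishing to order two at $x$ imposes at most $n+1$ conditions on $H^0(L)$, so $b_x^*L(-2E_x)$ has at least $N-n\geq2$ independent sections. Therefore
\begin{equation}\label{effective}
\cO_P(-\Phi)|_{F_x}\cong\cO_{F_x}(D_x)\quad\text{for some effective divisor }D_x\neq0.
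\end{equation}
This is all the positivity of the conormal bundle that we will need.

\subsection{Base change in top degree}
The fibers of $t$ have dimension at most $n$, so $R^it_*$ vanishes on coherent sheaves for $i>n$ (\cite[III, Corollary 11.2]{Har}). This has the following standard consequence.

\begin{lemma}\label{basechange}
For any coherent sheaf $\cG$ on $P$ and any $x\in X$, we have
$$R^nt_*\cG\otimes\CC(x)\cong H^n(\cG|_{F_x}).$$
\end{lemma}

\begin{proof}
Over a neighborhood of $x$, generators $f_1,\dots,f_r$ of the ideal of $x$ give an exact sequence $\cG^{\oplus r}\to\cG\to\cG|_{F_x}\to0$, because $F_x$ is the scheme-theoretic fiber. Apply $R^nt_*$, which is right exact since $R^{n+1}t_*=0$.
\end{proof}

\section{Cohomology of \texorpdfstring{$\Omega^j_P(\log\Phi)|_{F_x}$}{logarithmic forms on a fiber}}\label{secfiber}

\subsection{The key computation}
Fix $x\in X$, and consider the vector bundle
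$$\cV_x:=\Omega^1_P(\log\Phi)|_{F_x}.$$
The residue sequence of $\Phi$ and the cotangent sequence of $q$ restrict to exact sequences of vector bundles
\begin{equation}\label{two}
0\to\Omega^1_\Phi|_{F_x}\to\cV_x\to\cO_{F_x}\to0,\qquad 0\to\cT\to\Omega^1_\Phi|_{F_x}\to\Omega^1_{F_x}\to0,
\end{equation}
where $\cT=q^*\Omega^1_X|_{F_x}$ is trivial of rank $n$. Birational invariance and Hodge symmetry give
$$h^0(\Omega^i_{F_x})=h^0(\Omega^i_X)=h^i(\cO_X)=h^i(\cO_{F_x}).$$
As in \cite{OR}, the geometric inputs below are the non-vanishing of the Chern class of the normal bundle of $\Phi$, and the presence of two independent $(1,1)$-classes on $F_x$.

\begin{proposition}\label{key}
Let $j\geq0$.
\begin{enumerate}
\item If $j\geq1$ and $H^j(\cO_X)\neq0$, then $h^0(\wedge^j\cV_x)>\binom nj$.
\item If $H^i(\cO_X)=0$ for $1\leq i\leq j$, then $h^0(\wedge^j\cV_x)=\binom nj$ and $H^0((\wedge^j\cV_x)(-D_x))=0$.
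\item If $n\geq2$, then $H^1(\cV_x)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have inclusions of subbundles $\wedge^j\cT\subseteq\Omega^j_\Phi|_{F_x}\subseteq\wedge^j\cV_x$, and $\wedge^j\cT$ is trivial of rank $\binom nj$.

\smallskip

(1) Let $\eta$ be a non-zero $j$-form on $X$. The map $\Omega^j_\Phi|_{F_x}\to\Omega^j_{F_x}$ kills $\wedge^j\cT$, and it sends the section $p^*\eta$ to $b_x^*\eta\neq0$. So this section does not lie in $H^0(\wedge^j\cT)$.

\smallskip

(2) Put $\cA=\cV_x/\cT$. By \eqref{two}, it is an extension of $\cO_{F_x}$ by $\Omega^1_{F_x}$, so for $i\geq 1$ we have exact sequences
$$0\to\Omega^i_{F_x}\to\wedge^i\cA\to\Omega^{i-1}_{F_x}\to0.$$
We claim that $H^0(\wedge^i\cA)=0$ for $1\leq i\leq j$. For $i\geq2$, neither outer term has a non-zero section. For $i=1$, we must check that $1\in H^0(\cO_{F_x})$ does not lift. If $z_\alpha$ are local equations of $\Phi$ in $P$, then the forms $dz_\alpha/z_\alpha$ give local lifts. The obstruction is thus the class in $H^1(\Omega^1_{F_x})$ of the cocycle $d\log(z_\alpha/z_\beta)$, which is the Atiyah class of $\cO_P(\Phi)|_{F_x}$ (\cite{Ati}). By \eqref{effective}, it is a non-zero multiple of $c_1(D_x)$, and $c_1(D_x)\neq0$ because $D_x$ has positive degree with respect to an ample class. This proves the claim.

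The quotient $\wedge^j\cV_x/\wedge^j\cT$ has a filtration with graded pieces $\wedge^{j-i}\cT\otimes\wedge^i\cA$ for $1\leq i\leq j$. By the claim it has no non-zero sections, whence $H^0(\wedge^j\cV_x)=H^0(\wedge^j\cT)$. This space has dimension $\binom nj$. Its non-zero elements vanish nowhere, so none of them vanishes along $D_x$.

\smallskip

(3) The composition $H^1(\Omega^1_\Phi)\to H^1(\Omega^1_\Phi|_{F_x})\to H^1(\Omega^1_{F_x})$ sends $c_1(p^*L)$ and $c_1(E_\Delta)$ to $c_1(b_x^*L)$ and $c_1(E_x)$. The latter are linearly independent since $n\geq2$, so $h^1(\Omega^1_\Phi|_{F_x})\geq2$. The exact sequence $\CC=H^0(\cO_{F_x})\to H^1(\Omega^1_\Phi|_{F_x})\to H^1(\cV_x)$ finishes the proof.
\end{proof}

\section{The top local cohomology module}\label{secfinal}

\subsection{Depth of \texorpdfstring{$\DB^j_\Sigma$}{the Du Bois complexes}}
In view of Corollary~\ref{criterion}, it remains to estimate the numbers $d_j:=\depth\DB^j_\Sigma$.

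\begin{proposition}\label{depths}
Let $j\geq0$.
\begin{enumerate}
\item We always have $d_j\geq n+1$.
\item If $j\geq1$ and $H^j(\cO_X)\neq0$, then $d_j=n+1$.
\item If $H^i(\cO_X)=0$ for $1\leq i\leq j$, then $d_j\geq n+2$. In particular, $d_0\geq n+2$ for every $X$.
\item If $n\geq2$ and $H^1(\cO_X)=0$, then $d_0\geq n+3$ and $d_1=n+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cG_j=\Omega_P^{2n+1-j}(\log\Phi)\cong\Omega^j_P(\log\Phi)^*\otimes\omega_P(\Phi)$. We apply \eqref{les} to $t:P\to\Sigma$ and $X\subset\Sigma$. By \eqref{duality}, $\cK^i(\Omega^j_X)$ is $\Omega_X^{n-j}$ for $i=n$ and zero otherwise. Also, $R^{2n+1-i}t_*\cG_j=0$ for $i\leq n$. Therefore $\cK^i(\DB^j_\Sigma)=0$ for $i<n$, there is an exact sequence
\begin{equation}\label{four}
0\to\cK^{n+1}(\DB^j_\Sigma)\to R^nt_*\cG_j\xrightarrow{\ \delta_j\ }\Omega_X^{n-j}\xrightarrow{\ \rho_j\ }\cK^n(\DB^j_\Sigma)\to0,
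\end{equation}
and there is an isomorphism
\begin{equation}\label{next}
\cK^{n+2}(\DB^j_\Sigma)\cong R^{n-1}t_*\cG_j.
\end{equation}
Adjunction gives $\omega_P(\Phi)|_{F_x}\cong\omega_{F_x}$, so $\cG_j|_{F_x}\cong(\wedge^j\cV_x)^*\otimes\omega_{F_x}$. Lemma~\ref{basechange}, Serre duality and \eqref{effective} now show that, for all $x\in X$,
\begin{equation}\label{fibers}
\begin{aligned}
R^nt_*\cG_j\otimes\CC(x)&\cong H^0(\wedge^j\cV_x)^*,\\
R^nt_*(\cG_j(-\Phi))\otimes\CC(x)&\cong H^0((\wedge^j\cV_x)(-D_x))^*.
\end{aligned}
\end{equation}

\smallskip

(1) Fix $y\in X$, and work over $\PP^N\setminus\{y\}$. There the inclusion $X\hookrightarrow\Sigma$ factors through $t$, by means of the morphism $x\mapsto(\{x,y\},x)\in P$. By functoriality, the restriction map $\DB^j_\Sigma\to\Omega^j_X$ factors through ${\bf R}t_*\Omega^j_P$. Applying $\cK^n$, we see that the surjection $\rho_j$ factors through
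$$\cK^n({\bf R}t_*\Omega^j_P)\cong R^{n+1}t_*\Omega_P^{2n+1-j}=0.$$
Two different choices of $y$ cover $\PP^N$, so $\cK^n(\DB^j_\Sigma)=0$, proving (1). By \eqref{four}, it also follows that $\delta_j$ is surjective, and that $d_j\geq n+2$ if and only if $\delta_j$ is an isomorphism.

\smallskip

(2) By \eqref{fibers} and Proposition~\ref{key}(1), the fiber of $R^nt_*\cG_j$ at $x\in X$ has dimension greater than $\binom nj$, the rank of $\Omega_X^{n-j}$. So $\delta_j$ is not an isomorphism.

\smallskip

(3) The coherent sheaf $R^nt_*(\cG_j(-\Phi))$ is supported on $X$, and its fibers vanish by \eqref{fibers} and Proposition~\ref{key}(2). Nakayama's lemma gives
\begin{equation}\label{vanishing}
R^nt_*(\cG_j(-\Phi))=0.
\end{equation}
Hence $R^nt_*\cG_j\cong R^nq_*(\cG_j|_\Phi)$ is an $\cO_X$-module. Again by \eqref{fibers} and Proposition~\ref{key}(2), each of its stalks is generated by $r=\binom nj$ elements. We thus have surjections
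$$\cO_{X,x}^{\oplus r}\twoheadrightarrow(R^nt_*\cG_j)_x\overset{\delta_j}{\twoheadrightarrow}\Omega^{n-j}_{X,x}\cong\cO_{X,x}^{\oplus r}.$$
A surjective endomorphism of $\cO_{X,x}^{\oplus r}$ is bijective, so $\delta_j$ is an isomorphism.

\smallskip

(4) By (3), both $d_0$ and $d_1$ are at least $n+2$. By \eqref{next}, we have to show that $R^{n-1}t_*\cG_j$ is zero for $j=0$ and non-zero for $j=1$. For these two values of $j$, \eqref{vanishing} gives an exact sequence
$$R^{n-1}t_*(\cG_j(-\Phi))\to R^{n-1}t_*\cG_j\to R^{n-1}q_*(\cG_j|_\Phi)\to0.$$
By Serre duality, $h^{n-1}(\cG_j|_{F_x})=h^1(\wedge^j\cV_x)$. Since $q$ is smooth, Grauert's theorem (\cite[III, Corollary 12.9]{Har}) shows that the right-hand term is locally free of this rank over any open subset of $X$ on which this number is constant.

For $j=0$, the number is $h^1(\cO_X)=0$ for all $x$, so the right-hand term vanishes. The left-hand term is $R^{n-1}t_*\omega_P$, which vanishes by the Grauert--Riemenschneider theorem (\cite[Theorem 4.3.9]{Laz}) because $n\geq2$. For $j=1$, the number is constant on a dense open subset by semicontinuity, and it is positive by Proposition~\ref{key}(3). So the right-hand term is non-zero, and hence so is the middle one.
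\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Proposition~\ref{depths} gives the following values of $j+d_j$. In the first row we also use \eqref{trivial}, which says that $d_0\leq3=n+2$ when $n=1$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
 & j=0 & j=1 & j=2 & j\geq3\\ \hline
X\cong\PP^1 & \boxed{n+2} & \geq n+3 & \geq n+3 & \geq n+4\\
h^1(\cO_X)\neq0 & \geq n+2 & \boxed{n+2} & \geq n+3 & \geq n+4\\
n\geq2,\ h^1(\cO_X)=0,\ h^2(\cO_X)=0 & \geq n+3 & \boxed{n+3} & \geq n+4 & \geq n+4\\
n\geq2,\ h^1(\cO_X)=0,\ h^2(\cO_X)\neq0 & \geq n+3 & n+3 & \boxed{n+3} & \geq n+4
\end{array}$$
The rows cover all cases, and in each of them the box marks the last occurrence of the minimum. By Corollary~\ref{criterion}, $\lcd(\PP^N,\Sigma)$ equals $N-n-2=q_X-2$ in the first two rows and $N-n-3=q_X-3$ in the last two. The generation levels are $0$, $1$, $1$ and $2$ respectively. Finally, if $X\cong\PP^1$ and $L=\cO_{\PP^1}(d)$, then $d=N>\dim\Sigma=3$. \qed

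\begin{thebibliography}{CDOR26}

\bibitem[Ati57]{Ati} M.~F. Atiyah, {\it Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem[Ber92]{Ber} A.~Bertram, {\it Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. {\bf 35} (1992), 429--469.

\bibitem[CDO25]{CDO} Q.~Chen, B.~Dirks, and S.~Olano, {\it Partial cohomologically complete intersections via Hodge theory}, arXiv:2511.03042.

\bibitem[CDOR26]{CDOR} Q.~Chen, B.~Dirks, S.~Olano, and D.~Raychaudhury, {\it Hodge theory of secant varieties}, arXiv:2602.04038.

\bibitem[CS18]{CS} C.-C. Chou and L.~Song, {\it Singularities of secant varieties}, Int. Math. Res. Not. IMRN (2018), no.~9, 2844--2865.

\bibitem[DB81]{DB} P.~Du Bois, {\it Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France {\bf 109} (1981), 41--81.

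\bibitem[Har77]{Har} R.~Hartshorne, {\it Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MP22]{MP} M.~Musta\c{t}\u{a} and M.~Popa, {\it Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi {\bf 10} (2022), e22.

\bibitem[OR24]{OR} S.~Olano and D.~Raychaudhury, {\it On the local cohomology of secant varieties}, arXiv:2407.16688.

\bibitem[ORS23]{ORS} S.~Olano, D.~Raychaudhury, and L.~Song, {\it Singularities of secant varieties from a Hodge theoretic perspective}, arXiv:2310.09391.

\bibitem[PS24]{PS} M.~Popa and W.~Shen, {\it Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593.

\bibitem[Ste85]{Ste} J.~H.~M. Steenbrink, {\it Vanishing theorems on singular spaces}, Ast\'erisque {\bf 130} (1985), 330--341.

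\bibitem[Ull16]{Ull} B.~Ullery, {\it On the normality of secant varieties}, Adv. Math. {\bf 288} (2016), 631--647. Numbering as in arXiv:1408.0865.

\bibitem[Ver01]{Ver} P.~Vermeire, {\it Some results on secant varieties leading to a geometric flip construction}, Compositio Math. {\bf 125} (2001), 263--282.

\end{thebibliography}

\end{document}
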